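\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=32mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{{\R\times\V}}
\newcommand{\VV}{\mathbb{V}^2}
\newcommand{\vd}{v\cdot\nabla}
\newcommand{\ue}{u_\eps}
\newcommand{\re}{r_\eps}
\newcommand{\fe}{f_\eps}
\newcommand{\gep}{g_\eps}
\newcommand{\uo}{\bar u_0}
\newcommand{\gam}{\bar\gamma}
\newcommand{\sig}{\bar\sigma}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\newcommand{\Hdiv}{H(\dv)}

\begin{document}
\title[A short proof of the diffusion limit]{A short proof of the diffusion limit
for linear transport with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Egger and Schlottbom showed that solutions of stationary linear transport problems
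converge in $L^2$ to their diffusion limit on Lipschitz domains with measurable
coefficients, and that the error is $O(\eps)$ under slightly more regularity.
We derive both statements from an energy inequality and a formula that expresses
the error by the residual in Fick's law. The proof needs no averaging lemma,
no maximum principle, and no $L^p$ theory. It also gives the rate $O(\eps)$ for all
square integrable sources.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This note concerns the behaviour, for small mean free path $\eps$, of the particle
density $\ue(x,v)$ governed by
\begin{align}
\vd\ue+\eps\gam\ue+\frac{\sig}{\eps}(I-K)\ue&=\fe
   &&\text{in }\D,\label{eq:rte1}\\
\ue&=\gep &&\text{on }\partial\R\times\V,\ v\cdot n<0.\label{eq:rte2}
\end{align}
The position $x$ ranges over a bounded Lipschitz domain $\R\subset\mathbb{R}^3$,
and the velocity $v$ over the unit sphere $\V$, whose measure is normalized to one.
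A bar marks velocity averages and, more generally, functions of $x$ alone.
The model case is
\begin{align}\label{eq:model}
Ku=\bar u=\int_\V u\dd v,\qquad \fe=\eps\bar f,\qquad \gep=0.
\end{align}
Here the formal expansions of \cite{HM,LK} predict that $\ue$ is close to the
solution of
\begin{align}\label{eq:da}
-\dv\big(\tfrac{1}{3\sig}\nabla\uo\big)+\gam\uo=\bar f\quad\text{in }\R,
\qquad \uo=0\quad\text{on }\partial\R.
\end{align}
For smooth problems this is justified in \cite{BSS,DL}. Rough domains and
coefficients are covered by the main theorem of Egger and Schlottbom \cite{ES},
which we will prove in the following form.

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:model} holds with $\bar f\in L^2(\R)$, and that
$0<c\le\gam,\sig\le c^{-1}$. Let $\ue$ solve \eqref{eq:rte1}--\eqref{eq:rte2} and
let $\uo$ solve \eqref{eq:da}.\\
{\rm(i)} One has $\|\ue-\uo\|_{L^2(\D)}\to0$ as $\eps\to0$.\\
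{\rm(ii)} If $\partial\R\in C^{1,1}$ and $\sig\in W^{1,\infty}(\R)$, then
\begin{align*}
\|\ue-\uo\|_{L^2(\D)}\le C\eps\|\bar f\|_{L^2(\R)},\qquad 0<\eps\le1,
\end{align*}
where $C$ is determined by $\R$ and the bounds $c$, $\|\nabla\sig\|_{L^\infty}$ for
the coefficients.
\end{theorem}

In \cite{ES}, part (ii) requires $\bar f\in L^p(\R)$ with $p>3$. That paper also
treats general scattering operators, sources, and inflow data
\cite[Theorems~6 and~7]{ES}. These versions are contained in
Theorems~\ref{thm:conv} and~\ref{thm:rate} below.

The original proof, which is the only one we know, uses separate methods for the
two parts. For (i), a convergent subsequence is extracted with a velocity averaging
lemma, and its limit is then identified. For (ii), the remainder of an asymptotic
expansion is split into two solutions of auxiliary transport problems. One of them
is controlled by an $L^\infty$ estimate for the transport equation, elliptic
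$W^{2,p}$ theory, and Morrey's embedding.

We obtain both parts from the same two relations. Let $\ell_\eps$ be the residual
that $\ue$ leaves in Fick's law, and let $q_h$ be the flux of the diffusion problem
with source $h$. In the model case, with $\|\cdot\|_\Gamma$ denoting the $L^2$ norm
of the trace,
\begin{align*}
c\|\ue-\uo\|^2+\frac1{2\eps}\|\ue\|_\Gamma^2\le(\ue-\uo,\bar f)
\qquad\text{and}\qquad
(\ue-\uo,h)=\ell_\eps(q_h).
\end{align*}
The residual is bounded on $\Hdiv$ and has size $\eps+\|\ue\|_\Gamma$ on the dense
subspace $H^1$. The choice $h=\bar f$ then gives (i), and the choice
$h=\bar u_\eps-\uo$ gives (ii).

Let us indicate where the ingredients come from. The energy bound of
Lemma~\ref{lem:bound} and the use of velocity moments are standard; see
\cite{BGPS,ES}. Bardos, Bernard, Golse, and Sentis \cite{BBGS} used the energy
balance to pass from weak to strong convergence for time-dependent problems with
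rough coefficients, and Lemma~\ref{lem:energy} is a stationary form of that idea.
Testing with the solution of a dual elliptic problem is the Aubin--Nitsche argument
of finite element theory. Its use by Guo and Wu \cite{GW} is the work closest to
our Lemma~\ref{lem:residual}. They test with $z$ and $\vd z$, where $z$ solves a
Poisson problem, and combine this with a boundary layer expansion. This gives the
rate $\eps^{1/2}$ for inflow data of order one, constant coefficients, and $C^3$
domains; see \cite{OW} for polygons. Moment equations and trace estimates also
underlie the error bounds of Bardos and Phung \cite{BP} for time-dependent
transport. Our contribution is to regard the residual as a functional on $\Hdiv$,
where duality needs no regularity, and to bound its boundary term by the error
itself.

Sections~\ref{sec:notation} and~\ref{sec:prelim} describe the setting.
The two relations are proved in Section~\ref{sec:apriori}. Convergence and the rate
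are deduced in Sections~\ref{sec:conv} and~\ref{sec:rates}, and
Section~\ref{sec:discussion} comments on the hypotheses and on the constant in (ii).

\section{Notation}\label{sec:notation}

\noindent
Throughout, $0<\eps\le1$ and
\begin{itemize}
\item[(A1)] $\R\subset\mathbb{R}^3$ is a bounded Lipschitz domain with outer normal
$n$, and $\V$ is a sphere about the origin with normalized surface measure.
\end{itemize}
The radius of $\V$ is immaterial; the factor $\frac13$ in \eqref{eq:da} belongs to
radius one. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm
of $L^2(\D)$. On functions of $x$ alone they agree with those of $L^2(\R)$.
On the sets $\Gamma_\pm=\{(x,v)\in\partial\R\times\V:\pm v\cdot n>0\}$ we use
\begin{align*}
\|u\|_\pm^2=\int_{\Gamma_\pm}u^2\,|v\cdot n|\dd(x,v),
\qquad \|u\|_\Gamma^2=\|u\|_+^2+\|u\|_-^2.
\end{align*}
The energy space $\VV$ consists of the functions for which
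$\|u\|_{\VV}^2=\|u\|^2+\|\vd u\|^2+\|u\|_\Gamma^2$ is finite. For $u,w\in\VV$ one has
Green's formula \cite{Ag,DL}
\begin{align}\label{eq:green}
(\vd u,w)+(u,\vd w)=\int_{\partial\R\times\V}uw\;v\cdot n\dd(x,v).
\end{align}
As usual, $\Hdiv=\{q\in L^2(\R)^3:\dv q\in L^2(\R)\}$ carries the graph norm.
By $X\preceq Y$ we mean $X\le CY$, where $C$ depends only on $\R$, $\V$, $K$, and the
bounds in the assumptions in force.

\section{Assumptions and preliminaries}\label{sec:prelim}

\noindent
We number the hypotheses as in \cite{ES}.
\begin{itemize}
\item[(A2)] $c\le\gam\le c^{-1}$ a.e.\ in $\R$, for some $c>0$.
\item[(A3)] $c\le\sig\le c^{-1}$ a.e.\ in $\R$.
\item[(A4)] $K$ is bounded and self-adjoint on $L^2(\V)$, $K1=1$, and there is
$c_K>0$ with $((I-K)w,w)_{L^2(\V)}\ge c_K^{-1}\|w\|_{L^2(\V)}^2$ whenever $\bar w=0$.
\item[(A5)] $\|\fe\|=O(1)$ and $\|\bar f_\eps\|=O(\eps)$.
\item[(A6)] $\|\gep\|_-=O(\eps^{1/2})$.
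\end{itemize}
Condition (A4) follows from its counterpart in \cite{ES}, under which $I-K$ is
nonnegative, self-adjoint, and boundedly invertible on functions with zero average.
By $\ue$ we denote the solution of \eqref{eq:rte1}--\eqref{eq:rte2} in $\VV$.
Its existence for fixed $\eps$ is classical \cite{DL}, and we take no estimate from
the existence theory. The operator $S=\sig(I-K)$ is bounded, self-adjoint, and
nonnegative on $L^2(\D)$, and it annihilates functions of $x$.

Since $v_i$ has zero average, (A4) provides a unique $\chi_i\in L^2(\V)$ with
$(I-K)\chi_i=v_i$ and $\bar\chi_i=0$. The numbers $a_{ij}=\int_\V v_i\chi_j\dd v$
form the Gram matrix of the linearly independent functions $\chi_i$ with respect to
$((I-K)\,\cdot,\cdot)_{L^2(\V)}$. Hence the diffusion tensor
\begin{align*}
\bar A(x)=a/\sig(x)
\end{align*}
is symmetric, bounded, and uniformly positive definite. To a vector field
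$q\in L^2(\R)^3$ we associate $\phi_q(x,v)=\chi(v)\cdot a^{-1}q(x)$. By construction,
\begin{align}\label{eq:phi}
\overline{v\phi_q}=q\qquad\text{and}\qquad S\phi_q=v\cdot\bar A^{-1}q.
\end{align}
For $q\in H^1(\R)^3$, differentiation and the trace theorem for $H^1(\R)$ give
\begin{align}\label{eq:phi1}
\overline{\vd\phi_q}=\dv q\qquad\text{and}\qquad
\|\phi_q\|_{\VV}\preceq\|q\|_{H^1}.
\end{align}
In the model case, $\chi=v$, $\bar A=\frac1{3\sig}I$, and $\phi_q=3v\cdot q$.

For $h\in L^2(\R)$, let $z_h\in H_0^1(\R)$ be the solution of the diffusion problem
\begin{align}\label{eq:weak}
(\bar A\nabla z_h,\nabla\psi)+(\gam z_h,\psi)=(h,\psi)
\qquad\text{for all }\psi\in H_0^1(\R).
\end{align}
Its flux $q_h=-\bar A\nabla z_h$ lies in $\Hdiv$, with $\dv q_h=h-\gam z_h$.
The diffusion approximation for a source $\bar f\in L^2(\R)$ is $\uo=z_{\bar f}$.
We will use two textbook facts.
\begin{itemize}
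\item[(D)] On a bounded Lipschitz domain, $H^1(\R)^3$ is dense in $\Hdiv$
\cite[Theorem~I.2.4]{GR}.
\item[(R)] If $\partial\R\in C^{1,1}$ and $\sig\in W^{1,\infty}(\R)$, then
$\|z_h\|_{H^2}\preceq\|h\|$ \cite[Chapter~2]{Gr}, and therefore
$\|q_h\|_{H^1}\preceq\|h\|$.
\end{itemize}

\section{A-priori estimates}\label{sec:apriori}

\noindent
Assume (A1)--(A6) and write $\ue=\bar u_\eps+\eps\re$, so that $\bar r_\eps=0$.
Then \eqref{eq:rte1} reads
\begin{align}\label{eq:rte}
\vd\ue+\eps\gam\ue+S\re=\fe.
\end{align}
We test with $\ue/\eps$, and with $\psi/\eps$ for $\psi\in H_0^1(\R)$. Using
\eqref{eq:green} and $(\bar u_\eps,\vd\psi)=0$, we find the balance of energy and
the balance of particles,
\begin{align}
(\gam\ue,\ue)+(S\re,\re)+\tfrac1{2\eps}\big(\|\ue\|_+^2-\|\gep\|_-^2\big)
  &=\tfrac1\eps(\fe,\ue),\label{eq:energy}\\
(\gam\ue,\psi)-(\re,\vd\psi)&=\tfrac1\eps(\bar f_\eps,\psi).\label{eq:mass}
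\end{align}

\begin{lemma}\label{lem:bound}
One has $\|\ue\|+\|\re\|+\|\vd\ue\|\preceq1$ and $\|\ue\|_\Gamma\preceq\eps^{1/2}$.
\end{lemma}
\begin{proof}
The right-hand side of \eqref{eq:energy} equals
$\frac1\eps(\bar f_\eps,\ue)+(\fe,\re)$. Thus (A2)--(A6) give
$\|\ue\|^2+\|\re\|^2+\frac1\eps\|\ue\|_\Gamma^2\preceq1+\|\ue\|+\|\re\|$, so the
left-hand side is bounded. The bound for $\vd\ue$ can now be read off from
\eqref{eq:rte}.
\end{proof}

The same two balances show that a single scalar quantity controls the error and
the outflow.

\begin{lemma}\label{lem:energy}
If $\fe=\eps\bar f$, then
\begin{align*}
c\|\ue-\uo\|^2+\tfrac1{2\eps}\|\ue\|_+^2
\le(\ue-\uo,\bar f)+\tfrac1{2\eps}\|\gep\|_-^2.
\end{align*}
\end{lemma}
\begin{proof}
Let $u_1=\phi_q$ with $q=-\bar A\nabla\uo$. By \eqref{eq:phi}, we have $Su_1=-\vd\uo$
and $(Su_1,u_1)=(\bar A\nabla\uo,\nabla\uo)$. Consequently,
\begin{align*}
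c\|\ue-\uo\|^2
&\le(\gam(\ue-\uo),\ue-\uo)+(S(\re-u_1),\re-u_1)\\
&=\big[(\gam\ue,\ue)+(S\re,\re)\big]-2\big[(\gam\ue,\uo)-(\re,\vd\uo)\big]\\
&\qquad+\big[(\gam\uo,\uo)+(\bar A\nabla\uo,\nabla\uo)\big].
\end{align*}
By \eqref{eq:energy}, the first bracket is
$(\bar f,\ue)-\frac1{2\eps}(\|\ue\|_+^2-\|\gep\|_-^2)$. The other two both equal
$(\bar f,\uo)$, by \eqref{eq:mass} and \eqref{eq:weak}.
\end{proof}

Next we introduce the functional
\begin{align}\label{eq:ell}
\ell_\eps(q)=(\bar u_\eps,\dv q)-(\re,v\cdot\bar A^{-1}q),\qquad q\in\Hdiv.
\end{align}
It would vanish if $\bar u_\eps$ had zero boundary values and obeyed Fick's law
$\overline{v\re}=-\bar A\nabla\bar u_\eps$.

\begin{lemma}\label{lem:residual}
For all $\bar f,h\in L^2(\R)$, the error satisfies
\begin{align}\label{eq:error}
(\ue-\uo,h)=\ell_\eps(q_h)+(\tfrac1\eps\bar f_\eps-\bar f,z_h).
\end{align}
Moreover, $|\ell_\eps(q)|\preceq\|q\|_{\Hdiv}$ for all $q\in\Hdiv$, and
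\begin{align}\label{eq:small}
|\ell_\eps(q)|\preceq\big(\eps+\|\fe\|+\|\ue\|_\Gamma\big)\|q\|_{H^1}
\qquad\text{for all }q\in H^1(\R)^3.
\end{align}
\end{lemma}
\begin{proof}
The definition of $q_h$ and \eqref{eq:mass} give
\begin{align*}
\ell_\eps(q_h)=(\ue,h-\gam z_h)+(\re,\vd z_h)=(\ue,h)-\tfrac1\eps(\bar f_\eps,z_h).
\end{align*}
This is \eqref{eq:error}, because $(\uo,h)=(\bar f,z_h)$ by the symmetry of
\eqref{eq:weak}. The bound on $\Hdiv$ is immediate from Lemma~\ref{lem:bound}.
For $q\in H^1(\R)^3$, the relations \eqref{eq:phi} and \eqref{eq:phi1} show that
$\ell_\eps(q)=(\ue-\eps\re,\vd\phi_q)-(S\re,\phi_q)$. By \eqref{eq:green} and
\eqref{eq:rte}, this becomes
\begin{align*}
\ell_\eps(q)=\int_{\partial\R\times\V}\ue\phi_q\;v\cdot n\dd(x,v)
-\eps(\re,\vd\phi_q)+(\eps\gam\ue-\fe,\phi_q).
\end{align*}
The Cauchy--Schwarz inequality, Lemma~\ref{lem:bound}, and \eqref{eq:phi1} yield
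\eqref{eq:small}.
\end{proof}

\section{Convergence to the diffusion approximation}\label{sec:conv}

\noindent
In addition to (A1)--(A6), suppose that
\begin{align}\label{eq:data}
\|\tfrac1\eps\bar f_\eps-\bar f\|\to0\quad\text{and}\quad
\|\fe-\bar f_\eps\|\to0\qquad\text{as }\eps\to0.
\end{align}
Set $e_\eps=\bar u_\eps-\uo$.

\smallskip\noindent
{\em Step 1:}
Since $\|\fe\|\to0$ and $\|\ue\|_\Gamma\to0$, estimate \eqref{eq:small} gives
$\ell_\eps(q)\to0$ for each $q\in H^1(\R)^3$. The functionals $\ell_\eps$ are
uniformly bounded on $\Hdiv$, so by (D) the same holds for each $q\in\Hdiv$.
Now \eqref{eq:error} shows that
\begin{align}\label{eq:weakconv}
(e_\eps,h)=(\ue-\uo,h)\to0\qquad\text{for every }h\in L^2(\R).
\end{align}
If $\fe=\eps\bar f$ and $\gep=0$, we take $h=\bar f$ and obtain $\|\ue-\uo\|\to0$
from Lemma~\ref{lem:energy}. This proves Theorem~\ref{thm:main}(i).

\smallskip\noindent
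{\em Step 2:}
For general data, we replace Lemma~\ref{lem:energy} by an argument familiar from the
div--curl lemma \cite{Mu}. Extend $e_\eps$ by zero to a ball $B\supset\R$, solve
$\Delta w_\eps=e_\eps$ in $H^2(B)\cap H_0^1(B)$, and put $y_\eps=\nabla w_\eps|_\R$.
The map $e_\eps\mapsto y_\eps$ is linear and bounded from $L^2(\R)$ to $H^1(\R)^3$.
Hence $\|y_\eps\|_{H^1}$ stays bounded, and $\|y_\eps\|\to0$ by \eqref{eq:weakconv}
and Rellich's theorem. Since $\dv y_\eps=e_\eps$, the definition \eqref{eq:ell} gives
\begin{align*}
\|e_\eps\|^2=\ell_\eps(y_\eps)+(\re,v\cdot\bar A^{-1}y_\eps)-(\uo,e_\eps).
\end{align*}
The three terms tend to zero by \eqref{eq:small}, Lemma~\ref{lem:bound}, and
\eqref{eq:weakconv}, respectively. Therefore
$\|\ue-\uo\|\le\|e_\eps\|+\eps\|\re\|\to0$. As $\ue$ is bounded in the Hilbert space
$\VV$, it also converges weakly in that space. We have arrived at

\begin{theorem}\label{thm:conv}
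Under {\rm(A1)--(A6)} and \eqref{eq:data}, $\ue$ tends to $\uo$ strongly in
$L^2(\D)$ and weakly in $\VV$, where $\uo\in H_0^1(\R)$ is the weak solution of
$-\dv(\bar A\nabla\uo)+\gam\uo=\bar f$.
\end{theorem}

\section{Quantitative estimates}\label{sec:rates}

\noindent
Now let $\partial\R\in C^{1,1}$, $\sig\in W^{1,\infty}(\R)$, and $\fe=\eps\bar f$.
Fix $\eps$ and write $e=\bar u_\eps-\uo$. By linearity we may scale the data so that
$\|\bar f\|+\frac1\eps\|\gep\|_-=1$. Then (A5) and (A6) hold with constant one.

\smallskip\noindent
{\em Step 1:}
The trace controls the error. Indeed, \eqref{eq:error} with $h=e$, followed by
\eqref{eq:small} and (R), gives
\begin{align*}
\|e\|^2=\ell_\eps(q_e)\preceq\big(\eps+\|\ue\|_\Gamma\big)\|e\|.
\end{align*}

\smallskip\noindent
{\em Step 2:}
The error controls the trace, because Lemma~\ref{lem:energy} gives
\begin{align*}
\|\ue\|_\Gamma^2\le2\eps(e,\bar f)+2\|\gep\|_-^2\le2\eps\|e\|+2\eps^2.
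\end{align*}

\smallskip\noindent
Together, the two steps yield $\|e\|^2\preceq\eps^2+\eps\|e\|$, and hence
$\|e\|\preceq\eps$. Since also $\|\ue-\bar u_\eps\|=\eps\|\re\|\preceq\eps$, we obtain

\begin{theorem}\label{thm:rate}
Assume {\rm(A1)--(A4)}, $\partial\R\in C^{1,1}$, and $\sig\in W^{1,\infty}(\R)$.
If $\fe=\eps\bar f$ with $\bar f\in L^2(\R)$, and $\|\gep\|_-<\infty$, then
\begin{align*}
\|\ue-\uo\|\le C\big(\eps\|\bar f\|+\|\gep\|_-\big),\qquad 0<\eps\le1,
\end{align*}
where $C$ depends only on $\R$, $\V$, $K$, $c$, and $\|\nabla\sig\|_{L^\infty}$.
\end{theorem}

This contains Theorem~\ref{thm:main}(ii). It also contains \cite[Theorem~7]{ES},
where $\bar f\in L^p(\R)$ with $p>3$ and $\|\gep\|_{L^\infty(\Gamma_-)}=O(\eps)$
are assumed.

\section{Discussion}\label{sec:discussion}

\noindent
The regularity of $\partial\R$ and $\sig$ entered only through (R). That estimate is
also valid on bounded convex domains \cite[Theorem~3.2.1.2]{Gr}, so
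Theorem~\ref{thm:rate} holds there too, for example on convex polyhedra.
We did not use that $K$ preserves positivity or acts on $L^p(\V)$ for $p\ne2$.

The bound for $\nabla\sig$ is not listed among the quantities that determine the
constant in \cite[Theorem~1]{ES}, although it enters the proof there through
elliptic regularity. The following example shows that it cannot be left out.
Consider the model case on the unit ball with $\gam=1$, $\bar f=2-|x|^2$, and
$\sig_k=2+\sin(kx_1)$, and suppose that $\|u_{\eps,k}-\bar u_{0,k}\|\le C\eps$ with
$C$ independent of $k$.

For fixed $\eps$, the solutions $u_{\eps,k}$ are bounded in $\VV$ by
Lemma~\ref{lem:bound}. If $w$ is smooth and compactly supported in
$\R\times\{v_1\ne0\}$, integration by parts gives
\begin{align*}
(\sin(kx_1)u_{\eps,k},w)
=\tfrac1k\big(\cos(kx_1),\vd(u_{\eps,k}w/v_1)\big)\to0,\qquad k\to\infty.
\end{align*}
By density, $(\sig_k-2)u_{\eps,k}\rightharpoonup0$ in $L^2(\D)$, and so $u_{\eps,k}$
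converges weakly to the transport solution $\ue$ for $\sig=2$. On the other hand,
the homogenization formula for layered media \cite{JKO} takes the harmonic mean of
$\frac1{3\sig_k}$ across the layers and the arithmetic mean along them. Thus
$\bar u_{0,k}$ converges in $L^2(\R)$ to the solution $u^*$ of the diffusion problem
with tensor $A^*=\operatorname{diag}(\frac16,\frac1{3\sqrt3},\frac1{3\sqrt3})$.
It follows that $\|\ue-u^*\|\le C\eps$. By Theorem~\ref{thm:main}(i), $u^*$ must then
be the solution $1-|x|^2$ of \eqref{eq:da} for $\sig=2$. This is impossible, since
$-\dv(A^*\nabla(1-|x|^2))=2\operatorname{tr}A^*\ne1$.

\end{document}
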